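# A SHORT PROOF OF THE SHMAYA–SOLAN THEOREM ON NONZERO-SUM STOPPING GAMES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Shmaya and Solan that two-player nonzero-sum stopping games in discrete time, with integrable payoffs, have $\varepsilon$-equilibria in randomized strategies. The proof applies Brouwer's theorem in the plane to a single block of stages, at whose two ends the players can attain the same payoffs. It needs neither a Ramsey theorem nor an approximation of the filtration by finite trees.

**1. Introduction.** In a stopping game, two players watch a random process and each decides when to stop. The payoffs depend on who stops first and on the state of the process at that stage. Dynkin (1969) introduced the zero-sum game, and showed that it has a value when the players are never allowed to stop at the same stage. Neveu (1975) replaced this restriction by an ordering of the payoffs. Rosenberg, Solan and Vieille (2001) showed that integrability alone suffices when the players may randomize.

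For nonzero-sum games, equilibria were first obtained under structural assumptions on the payoffs [see, e.g., Morimoto (1986), Mamer (1987) and Ohtsubo (1987)]. Shmaya, Solan and Vieille (2003) treated all bounded deterministic payoffs by means of Ramsey's theorem. Shmaya and Solan (2004) then proved that $\varepsilon$-equilibria exist for every filtration and every integrable payoff process. Their proof has three main parts: a Ramsey theorem for stopping times, a consistent approximation of the filtration by finite trees, and a method for superposing equilibria on a tree.

Simon, Solan and Tomkowicz (2026) extended the theorem to three players, and to any number of players when the filtration is conditionally atomless. They too use the stochastic Ramsey theorem and finite trees. Yin (2026) gives a different and much longer argument for multiplayer stochastic games with bounded Borel payoffs and countably many states.

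Here we prove the theorem of Shmaya and Solan, in full generality, without any of the three parts just listed. A pigeonhole argument shows that one block of stages is enough, and within that block the stopping probabilities are given by a formula. Beyond basic properties of conditional expectations and essential suprema, we use only Lévy's zero–one law and Brouwer's fixed point theorem for a rectangle.

Several ingredients are borrowed. From Shmaya and Solan (2004) we take the reduction to finitely many payoffs, the backward induction of Section 6, the two easy cases of Section 7.1, and the aim of finding a block that reproduces its own payoff and ends the game with probability bounded away from zero. Backing a sure stop by a threat goes back to Vrieze and Thuijsman (1989). Making a nearly indifferent player stop with small probability is a device of Solan and Vieille (2001). Describing a subgame by what can be attained in it is in the spirit of Abreu, Pearce and Stacchetti (1990), and our use of labels in place of Ramsey's theorem resembles Seidenberg's (1959) proof of the Erdős–Szekeres theorem. Cardozo (2026) and Yin (2026) also track best-reply values alongside payoffs, and Yin also argues from the absence of a subgame with an approximate equilibrium.

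Section 2 states the theorem and Section 3 outlines the argument. Sections 4 and 5 contain the two tools, types of subgames and a rule for playing one stage. Section 6 reduces the theorem to a proposition, which is proved in Section 7. Section 8 records where the number of players matters.

**2. The model and the main result.** A *two-player stopping game* consists of:

- a probability space $(\Omega,\mathcal A,\mathbf P)$ with a filtration $(\mathcal F_n)_{n\ge0}$;
- an adapted $\mathbf R^6$-valued process $R_n=(X^i_n,Y^i_n,Z^i_n)_{i=1,2}$.

We write $-i$ for the opponent of player $i$. Play ends at the first stage $n$ at which someone stops. Player $i$ then receives $X^i_n$ if only $i$ stops, $Y^i_n$ if only $-i$ stops, and $Z^i_n$ if both stop. If nobody ever stops, both receive $0$.

A *strategy* of player $i$ is an adapted $[0,1]$-valued process $x^i$, where $x^i_n$ is the probability of stopping at stage $n$ if that stage is reached. A *profile* is a pair $x=(x^1,x^2)$. If play starts at stage $n$, the payoff of player $i$, averaged over the players' lotteries but not over $\Omega$, is

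$$g^i_n(x)=\sum_{k\ge n}\Big(\prod_{n\le l<k}(1-x^1_l)(1-x^2_l)\Big)\Big(x^i_k(1-x^{-i}_k)X^i_k+(1-x^i_k)x^{-i}_kY^i_k+x^1_kx^2_kZ^i_k\Big).$$

The expected payoff in the game is $\gamma^i(x)=\mathbf E[g^i_0(x)]$.

DEFINITION 2.1. A profile $x$ is an *$\varepsilon$-equilibrium* if $\gamma^i(\tilde x^i,x^{-i})\le\gamma^i(x)+\varepsilon$ for each player $i$ and each strategy $\tilde x^i$.

THEOREM 2.2 [Shmaya and Solan (2004)]. *If $\mathbf E[\sup_n\|R_n\|_\infty]<\infty$, then the game has an $\varepsilon$-equilibrium for every $\varepsilon>0$.*

Replacing $R$ by $R'$ changes each $\gamma^i(x)$ by at most $\mathbf E[\sup_n\|R_n-R'_n\|_\infty]$. This quantity is arbitrarily small if $R'$ is obtained by truncating $R$ at a high level and rounding to a fine grid. After rescaling, we may therefore assume that *$R$ takes finitely many values, all in $[-1,1]^6$*.

Fix $\varepsilon\in(0,1/6]$ and a positive $\eta\le\varepsilon^3/3$ such that $1/\eta$ is an integer. We will construct a $13\varepsilon$-equilibrium.

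We write $\mathbf E_n$ and $\mathbf P_n$ for conditioning on $\mathcal F_n$, and $a^\pm=\max\{\pm a,0\}$. Relations between random variables or events hold almost surely. Inequalities and minima of vectors are coordinatewise, and a scalar in a vector expression stands for the constant vector.

**3. Sketch of the proof.** Suppose for the moment that the payoffs are deterministic. For a vector $w$, let $T_n(w)$ be the least $r$ with the following property: under some profile that starts at stage $n$, each player $i$ receives at least $w^i-r$ and cannot obtain more than $w^i$ by deviating. It suffices to find $n$ and $w$ for which $T_n(w)$ is small, since backward induction handles the stages before $n$.

When $w$ and $r$ are restricted to a grid, there are finitely many possible functions $T_n$. Hence there are distant stages $n<\tau$ with $T_n=T_\tau=T$. We look for a vector $w$ and a way to play between $n$ and $\tau$ such that:

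- if deviations from stage $\tau$ on yield at most $w$, then so do deviations from stage $n$ on;
- play ends within the block with probability $\pi\ge\varepsilon/2$;
- following the prescribed play within the block costs each player $O(\varepsilon\pi)$.

These properties give $T(w)\le(1-\pi)T(w)+O(\varepsilon\pi)$, and so $T(w)=O(\varepsilon)$. We never have to concatenate blocks, which was the purpose of Ramsey's theorem.

We build the block backward from $w$, assuming that no subgame has an approximate equilibrium. Under this assumption the one-stage games have no equilibrium in which somebody stops for sure, and they have an explicit approximate equilibrium that is continuous in the data. Brouwer's theorem then supplies $w$. To bound $\pi$ from below, we make each player stop with small probability at one stage at which that player's payoff from stopping alone is maximal.

For a general filtration, $T_n$ is random and $\tau$ is a stopping time. By Lévy's law, $T_n$ recurs with conditional probability close to $1$, and the same argument applies.

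**4. Types of subgames.** In this section we attach to each subgame a label from a finite set.

4.1. *Payoffs and best replies.* For a profile $x$, define the *payoff*, the *best-reply value* and the *regret* at stage $n$ by

$$\gamma^i_n(x)=\mathbf E_n[g^i_n(x)],\qquad \beta^i_n(x)=\operatorname*{ess\,sup}_{\tilde x^i}\gamma^i_n(\tilde x^i,x^{-i}),\qquad \rho_n(x)=\max_i\big(\beta^i_n(x)-\gamma^i_n(x)\big).$$

They depend only on the play from stage $n$ on, and $\beta^i_n(x)$ depends only on $x^{-i}$. We omit $x$ when it is clear.

Profiles can be *pasted*. Given a countable $\mathcal F_n$-measurable partition and one profile for each cell, the players can follow from stage $n$ on the profile of the realized cell. On each cell, $\gamma_n$ and $\beta_n$ are then those of that cell's profile.

Suppose that at stage $k$ the opponent of $i$ stops with probability $z$, and that the players receive $c=(c^1,c^2)$ if both continue. The payoff of $i$ from continuing, and the gain from stopping instead, are

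$$C^i_k(z,c)=zY^i_k+(1-z)c^i,\qquad D^i_k(z,c)=(1-z)(X^i_k-c^i)+z(Z^i_k-Y^i_k).$$

Separating the first term of $g^i_k$ gives

$$\gamma^i_k=\big[C^i_k+x^i_kD^i_k\big]\big(x^{-i}_k,\mathbf E_k\gamma_{k+1}\big).\tag{1}$$

The payoff $C^i_k+D^i_k$ from stopping does not depend on $c$. Hence $C^i_k+(D^i_k)^+=\max\{C^i_k,C^i_k+D^i_k\}$ is nondecreasing and $1$-Lipschitz in $c^i$. Applying (1) to each deviation of player $i$, we get

$$\beta^i_k\le\big[C^i_k+(D^i_k)^+\big]\big(x^{-i}_k,\mathbf E_k\beta_{k+1}\big).\tag{2}$$

4.2. *Types.* Let $W=([-1,1]\cap\eta\mathbf Z)^2$. For $w\in[-1,1]^2$, let $\lceil w\rceil\in W$ be obtained by rounding both coordinates up.

Fix $n\ge0$, $w\in W$ and $r\in[0,2]\cap\eta\mathbf Z$, and consider the events

$$\{\beta_n(x)\le w,\ \gamma_n(x)\ge w-r\},$$

where $x$ ranges over all profiles. By pasting, this family is closed under countable unions. It therefore has a member of maximal probability, and that member contains every other one. Call it $A_n(w,r)$.

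DEFINITION 4.1. The *type* at stage $n$ is the random function $T_n$ on $W$ whose value at $w$ is the least $r$ such that $A_n(w,r)$ occurs, or $\infty$ if there is none. Stage $n$ is *good* on the event $G_n=\{\min_wT_n(w)\le11\varepsilon\}$.

The type $T_n$ is $\mathcal F_n$-measurable and takes values in a finite set that does not depend on $n$. The first two facts below follow directly from the definition.

FACT 1. For every $w\in W$ and finite $r$, some profile satisfies $\beta_n\le w$ and $\gamma_n\ge w-r$ on $\{T_n(w)=r\}$.

FACT 2. For every $w\in W$ and every profile, $T_n(w)\le\max_i(w^i-\gamma^i_n)+\eta$ on $\{\beta_n\le w\}$.

Fact 2, applied to each possible value $w$ of $\lceil\beta_n\rceil$, shows that $\min_wT_n(w)\le\rho_n+2\eta$. Together with Fact 1 and pasting, this yields:

FACT 3. Some profile has $\rho_n\le11\varepsilon$ on $G_n$. Every profile has $\rho_n>10\varepsilon$ outside $G_n$.

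LEMMA 4.2. *Suppose that $\mathbf P(T_n=T)>0$. There is $v\in W$ such that:*

(a) *every profile satisfies $\beta_n\ge v-\eta$ on $\{T_n=T\}$;*

(b) *$T(w)<\infty$ for every $w\in W$ with $w\ge v$.*

PROOF. We work on $\{T_n=T\}$. By Fact 2, $T(\lceil\beta_n\rceil)<\infty$ for every profile. Hence $v^i=\min\{w^i:T(w)<\infty\}$ is well defined, and (a) holds. By Fact 1, for each $i$ there is a strategy of player $-i$ against which $\beta^i_n\le v^i$. These two strategies form a profile with $\beta_n\le v$, so (b) follows from Fact 2. $\square$

**5. One-stage games.** The incentives at stage $k$ are determined by the vectors $p=X_k-c$ and $q=Z_k-Y_k$. We show that these vectors have a special form when the stage is not good, and we give a rule for playing such a stage.

DEFINITION 5.1. A pair $(p,q)$ of vectors in $[-2,2]^2$ is *admissible* if $\min\{q^1,q^2\}\le-4\varepsilon$ and, for each $i$, $q^i\le0$ implies $p^{-i}\le-4\varepsilon$.

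LEMMA 5.2. *Let $x$ be a profile and let $c$ be an $\mathcal F_k$-measurable vector in $[-1,1]^2$. Then $(p,q)=(X_k-c,Z_k-Y_k)$ is admissible on the event $\{c\ge\mathbf E_k\beta_{k+1}(x)-\eta\}\setminus G_k$.*

PROOF. On this event every profile has $\rho_k>10\varepsilon$, by Fact 3. If both players stop at stage $k$, the regret is at most $\max_i(q^i)^-$. This gives the first condition.

Now change $x$ at stage $k$ so that $i$ continues and $-i$ stops. Where $q^i\le0$, player $i$ cannot gain by deviating. There, by (1) and (2),

$$10\varepsilon<\big(\mathbf E_k\beta^{-i}_{k+1}(x)-X^{-i}_k\big)^+\le(\eta-p^{-i})^+.$$

This gives the second condition. $\square$

In the next lemma, $u^i$ is a required minimum for the stopping probability $\xi^i$ of player $i$. Part (b) says that continuing is a best reply for both players. Part (c) bounds the loss from stopping nonetheless.

LEMMA 5.3. *To every admissible $(p,q)$ and every $u\in[0,\varepsilon]^2$ one can assign $\xi=\xi(p,q,u)\in[0,1]^2$ so that, with $D^i(z)=(1-z)p^i+zq^i$, the following hold for $i=1,2$:*

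(a) *$\xi\ge u$, with equality if $p\le0$;*

(b) *$D^i(\xi^{-i})\le0$;*

(c) *$\xi^i|D^i(\xi^{-i})|\le4\varepsilon\max\{\xi^1,\xi^2\}+u^i(p^i)^-$.*

*The map $\xi$ is Borel, and it is Lipschitz in $(p,u)$ with a constant that depends only on $\varepsilon$.*

PROOF. Assume that $q^1\le-4\varepsilon$; otherwise exchange the players. Then $p^2\le-4\varepsilon$. Set

$$s=\frac{(p^1)^+}{(p^1)^++|q^1|},\qquad t=\frac{|p^2|}{|p^2|+|q^2|},$$

$$\xi^1=\max\{u^1,\min\{t,s/\varepsilon\}\},\qquad \xi^2=\max\{u^2,s\}.$$

Both denominators lie in $[4\varepsilon,4]$. This gives the regularity of $\xi$ and shows that $t\ge\varepsilon$. Part (a) is immediate. Part (b) holds because $D^1\le0$ on $[s,1]$ and $D^2\le0$ on $[0,t]$, while $\xi^2\ge s$ and $\xi^1\le t$.

By (b), $|D^i(\xi^{-i})|\le(p^i)^-+2\xi^{-i}$, which proves (c) when $\xi^i=u^i$. Suppose that $\xi^i>u^i$. Then $s>0$, so $p^1>0$, and admissibility forces $q^2>0$. Hence $D^1(s)=D^2(t)=0$.

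If $i=1$, then $|D^1(\xi^2)|\le4|\xi^2-s|\le4\varepsilon$, and (c) follows. If $i=2$, then $\xi^2=s$. Either $\xi^1=t$, and the left side of (c) vanishes, or $\xi^1\ge s/\varepsilon$, and it is at most $2s\le2\varepsilon\xi^1$. $\square$

**6. Constructing an $\varepsilon$-equilibrium.** The theorem follows from the next proposition, which is proved in Section 7.

PROPOSITION 6.1. *Almost surely, some stage is good.*

PROOF OF THEOREM 2.2. Choose $N$ such that $\mathbf P(\bigcup_{k<N}G_k)\ge1-\varepsilon$. Let $U_n$ be the event that no stage $k$ with $n\le k<N$ is good. We show that for $n=N,N-1,\dots,0$ some profile satisfies

$$\rho_n\le11\varepsilon+2\mathbf P_n(U_n).\tag{3}$$

For $n=N$ every profile does, since $U_N=\Omega$.

Given a profile for $n+1$, replace its stage $n$ by a Nash equilibrium of the $2\times2$ game with continuation payoff $\mathbf E_n\gamma_{n+1}$. This can be done measurably: take the first pure equilibrium in a fixed order or, if there is none, the unique mixed one. In an equilibrium $x^i_nD^i_n=(D^i_n)^+$, so (1) and (2) give

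$$\rho_n\le\mathbf E_n\rho_{n+1}\le11\varepsilon+2\mathbf P_n(U_{n+1}).$$

Use this profile outside $G_n$, where $\mathbf P_n(U_{n+1})=\mathbf P_n(U_n)$, and use the profile of Fact 3 on $G_n$. This proves (3).

For $n=0$ we obtain $\mathbf E[\rho_0]\le13\varepsilon$, so the profile is a $13\varepsilon$-equilibrium. $\square$

**7. Proof of Proposition 6.1.** Suppose, for a contradiction, that with positive probability no stage is good.

7.1. *A recurring type.* There are finitely many types and finitely many payoff vectors. Hence there are a type $T$, a set $\mathcal R$ of payoff vectors and an integer $m$ such that the following event $E$ has positive probability:

- no stage is good;
- $T_k=T$ for infinitely many $k$;
- $R_k\in\mathcal R$ for all $k\ge m$, and each element of $\mathcal R$ occurs infinitely often.

Since $E\in\bigvee_k\mathcal F_k$, Lévy's zero–one law gives $\mathbf P_k(E)\to1$ on $E$. We can therefore fix $n\ge m$ such that

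$$A=\{T_n=T,\ \mathbf P_n(E)>1-\eta\}$$

has positive probability. As $\mathbf P_n(E)=0$ on $G_n$, *the event $A$ is disjoint from $G_n$*.

Let $L^i$ be the largest $X^i$-coordinate of an element of $\mathcal R$, and let $L=(L^1,L^2)$. Suppose that $L\le0$, and let neither player ever stop. On $E$ no deviation raises $g^i_n$. So $\rho_n\le\eta$ on $A$, contrary to Fact 3.

We may thus assume that $L^1>0$. Fix $R^*\in\mathcal R$ with $X^1$-coordinate $L^1$, and let $y$ be its $Y^2$-coordinate.

Suppose that $y\ge L^2$. Let player 1 stop with probability $\varepsilon$ when $R_k=R^*$ and continue otherwise, and let player 2 never stop. On $E$ we have $g_n=(L^1,y)$, and player 1 cannot obtain more than $L^1$. On $E$, a deviating player 2 gets $y$ if player 1 stops first, and gets at most $L^2+2\varepsilon\le y+2\varepsilon$ from stopping at any stage that is reached. So $\rho_n\le2\varepsilon+2\eta$ on $A$, again contrary to Fact 3.

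From now on, therefore, $y<L^2$.

7.2. *The block.* Define four stopping times:

- $\sigma^1$ is the first $k\ge n$ with $R_k=R^*$;
- $\sigma^2$ is the first $k\ge n$ with $X^2_k=L^2$;
- $\tau'$ is the first $k>\max\{\sigma^1,\sigma^2\}$ with $T_k=T$;
- $\kappa$ is the first $k\ge n$ that is good or has $X^i_k>L^i$ for some $i$.

On $E$ we have $\tau'<\infty=\kappa$. For an integer $M>n$, put

$$\tau=\min\{\tau',\kappa,M\},\qquad J=\{\tau=\tau'\}.$$

Then $J\supseteq E\cap\{\tau'\le M\}$. Taking $M$ large, and replacing $A$ by an $\mathcal F_n$-measurable subset of positive probability, we may assume that

$$\mathbf P_n(J)>1-\eta\quad\text{on }A.\tag{4}$$

Let $v$ be given by Lemma 4.2, and let $K=[v^1,1]\times[v^2,1]$. For each $w\in K$ we define a profile $x=x(w)$ and adapted vectors $b_k=b_k(w)\in[-1,1]^2$, for $n\le k\le\tau$. The required minimal stopping probabilities are

$$u^i_k=\lambda^i\mathbf 1_{\{k=\sigma^i\}},\qquad\text{where }\lambda^i=\frac{2\varepsilon^2}{\max\{2\varepsilon,w^i-L^i\}}\in[\varepsilon^2,\varepsilon].$$

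*From stage $\tau$ on.* On $J$, set $b_\tau=w$. On $J\cap\{\tau=k\}$ we have $T_k=T$. By Lemma 4.2(b) and Fact 1, we can let the players follow there, from stage $k$ on, a profile with

$$\beta_k\le\lceil w\rceil,\qquad\gamma_k\ge\lceil w\rceil-T(\lceil w\rceil).\tag{5}$$

Outside $J$, set $b_\tau=(1,1)$ and let nobody stop from stage $\tau$ on.

*Before stage $\tau$.* For $k=M-1,\dots,n$, define on $\{k<\tau\}$

$$c_k=\mathbf E_kb_{k+1},\qquad x_k=\xi(X_k-c_k,\,Z_k-Y_k,\,u_k),\qquad b^i_k=C^i_k(x^{-i}_k,c_k).\tag{6}$$

We verify by backward induction that (6) is well defined and that

$$\beta_k(x)\le b_k+\eta\quad\text{on }\{k\le\tau\}.\tag{7}$$

On $\{k=\tau\}$, (7) follows from (5) and the choice of $b_\tau$. On $\{k<\tau\}$, stage $k$ is not good and $c_k\ge\mathbf E_k\beta_{k+1}(x)-\eta$. By Lemma 5.2, the pair to which $\xi$ is applied is admissible. By Lemma 5.3(b), $D^i_k(x^{-i}_k,c_k)\le0$, so (2) gives (7).

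It is useful to view $b^i_k$ as the expected payoff from waiting until $\tau$ and then receiving $b^i_\tau$. Put $h^i_\tau=b^i_\tau$ and $h^i_k=x^{-i}_kY^i_k+(1-x^{-i}_k)h^i_{k+1}$ for $n\le k<\tau$. Then (6) gives

$$b_k=\mathbf E_kh_k\ \text{ on }\{k\le\tau\},\qquad c_k=\mathbf E_kh_{k+1}\ \text{ on }\{k<\tau\}.\tag{8}$$

7.3. *The fixed point.* The recursion (6) has boundedly many steps, and it depends on $w$ only through $b_\tau$ and $(\lambda^1,\lambda^2)$, which are Lipschitz in $w$. By Lemma 5.3, there is a constant $\Lambda$ such that $\|b_n(w)-b_n(w')\|_\infty\le\Lambda\|w-w'\|_\infty$ almost surely, for each $w,w'\in K$. By (7) and Lemma 4.2(a), $b_n(w)+2\eta\ge v$ on $A$.

Thus, for almost every $\omega\in A$, the map

$$w\mapsto\min\{b_n(w)(\omega)+2\eta,\,1\}$$

is a Lipschitz map from the rational points of $K$ into $K$. Its continuous extension to $K$ has a fixed point, by Brouwer's theorem. Every rational $w\in K$ close enough to this point satisfies, at $\omega$,

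$$\big\|\min\{b_n(w)+2\eta,1\}-w\big\|_\infty<\eta.$$

There are countably many rational points, so one of them satisfies this inequality on an $\mathcal F_n$-measurable subset of $A$ of positive probability. Fix this $w$, let $x=x(w)$, and replace $A$ by that subset. Then

$$b_n>w-3\eta\quad\text{and}\quad\beta_n(x)\le\lceil w\rceil\qquad\text{on }A.\tag{9}$$

The first inequality is immediate. For the second, fix $i$. Either $b^i_n+2\eta<w^i+\eta$, in which case (7) gives $\beta^i_n<w^i$, or $1<w^i+\eta$, in which case $\lceil w\rceil^i=1$.

7.4. *The probability of termination.* Put

$$S_k=\prod_{n\le l<k}(1-x^1_l)(1-x^2_l),\qquad\pi=\mathbf E_n[1-S_\tau].$$

LEMMA 7.1. *On $A$ we have $\pi\ge\varepsilon/2$.*

PROOF. If $w^i\le L^i+2\varepsilon$ for some $i$, then $\lambda^i=\varepsilon$. Since $\sigma^i<\tau$ on $J$, Lemma 5.3(a) gives $1-S_\tau\ge\varepsilon$ on $J$, and the claim follows from (4).

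It remains to rule out $w>L+2\varepsilon$. In that case we show by backward induction that

$$b^i_k\ge L^i+2\varepsilon\mathbf 1_{\{\sigma^{-i}<k\}}\quad\text{on }\{k\le\tau\},\qquad i=1,2.$$

On $\{k=\tau\}$ this holds because $b_\tau\ge w$. On $\{k<\tau\}$, the induction hypothesis gives, for both players,

$$c^i_k\ge L^i+2\varepsilon\mathbf 1_{\{\sigma^{-i}\le k\}}\ge X^i_k.$$

So $x_k=u_k$ by Lemma 5.3(a). Hence $b^i_k\ge c^i_k-2\varepsilon\mathbf 1_{\{\sigma^{-i}=k\}}$, which completes the induction.

In particular, $x_k=u_k$ throughout the block. Since $y<L^2<w^2-2\varepsilon$ and $\lambda^1\ge\varepsilon^2$, on $J$ we have

$$h^2_n=\lambda^1y+(1-\lambda^1)w^2\le w^2-2\varepsilon^3.$$

By (4) and (8), $b^2_n\le w^2-2\varepsilon^3+2\eta\le w^2-4\eta$ on $A$. This contradicts (9). $\square$

7.5. *The cost of the block.* Let $r=T(\lceil w\rceil)$, which is finite.

LEMMA 7.2. *On $A$ we have $b^i_n-\gamma^i_n(x)\le(1-\pi)r+6\varepsilon\pi+2\varepsilon^2+3\eta$ for $i=1,2$.*

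PROOF. Write $d_k=b^i_k-\gamma^i_k(x)$ and $e_k=x^i_k|D^i_k(x^{-i}_k,c_k)|$. The function $C^i_k+x^i_kD^i_k$ in (1) is affine in $c^i$ with slope $(1-x^1_k)(1-x^2_k)$, and its value at $c_k$ is $b^i_k-e_k$. So on $\{k<\tau\}$,

$$d_k=e_k+(1-x^1_k)(1-x^2_k)\,\mathbf E_kd_{k+1}.$$

We iterate this identity and bound $e_k$ by Lemma 5.3(c). Writing $\sigma=\sigma^i$, and recalling that $X^i_\sigma=L^i$, we obtain

$$d_n\le\mathbf E_n[S_\tau d_\tau]+4\varepsilon\,\mathbf E_n\Big[\sum_{n\le k<\tau}S_k\max\{x^1_k,x^2_k\}\Big]+\lambda^i\,\mathbf E_n\big[\mathbf 1_{\{\sigma<\tau\}}(c^i_\sigma-L^i)^+\big].$$

We bound the three terms on $A$.

By (5), $d_\tau\le r$ on $J$, and $d_\tau\le2$ always. By (4), the first term is at most $(1-\pi)r+2\eta$.

Since $S_k\max\{x^1_k,x^2_k\}\le S_k-S_{k+1}$, the second term is at most $4\varepsilon\pi$.

For the third term, note that each $h^i_k$ is an average of numbers in $[-1,1]$ in which $b^i_\tau$ has weight at least $S_\tau$. Hence

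$$|h^i_k-w^i|\le2(1-S_\tau)+2\cdot\mathbf 1_{\Omega\setminus J}.$$

By (8) and (4), it follows that $\mathbf E_n[\mathbf 1_{\{\sigma<\tau\}}|c^i_\sigma-w^i|]\le2(\pi+\eta)$. The definition of $\lambda^i$ gives $\lambda^i\le\varepsilon$ and $\lambda^i(w^i-L^i)^+\le2\varepsilon^2$. So the third term is at most $2\varepsilon^2+2\varepsilon(\pi+\eta)$.

Adding the three bounds and using $2\varepsilon\le1$ proves the lemma. $\square$

We can now finish. On $A$ we have $T_n=T$, so $r=T_n(\lceil w\rceil)$. By (9), Fact 2 applies to $x$ and $\lceil w\rceil$, and $\lceil w\rceil\le b_n+4\eta$. With Lemma 7.2 this gives, on $A$,

$$r\le\max_i\big(b^i_n-\gamma^i_n(x)\big)+5\eta\le(1-\pi)r+6\varepsilon\pi+2\varepsilon^2+8\eta.$$

By Lemma 7.1, and since $\eta\le\varepsilon^3/3$ and $\varepsilon\le1/6$,

$$r\le6\varepsilon+\frac{2\varepsilon^2+8\eta}{\pi}\le10\varepsilon+\frac{16\eta}{\varepsilon}\le11\varepsilon.$$

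So stage $n$ is good on $A$. But $A$ has positive probability and is disjoint from $G_n$. This contradiction proves Proposition 6.1, and with it Theorem 2.2. $\square$

**8. More than two players.** Types can be defined, and recur, for any number of players. The other steps do use the fact that there are two. In Lemma 4.2 both players are punished at once, which is possible because each best-reply value depends on a single strategy. The formula of Lemma 5.3 is specific to $2\times2$ games, and the case distinction of Section 7.1 involves a single opponent. We do not know whether recurring types can also shorten the proofs of Simon, Solan and Tomkowicz (2026).
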